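\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{pf}[theorem]{PROOF}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{continuation}[theorem]{Continuation}
\newtheorem{concluding}[theorem]{Concluding Remarks}
\newtheorem{observ}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\ult}{ult}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\done}[1]{\hfill$\Box_{\ref{#1}}$\medskip}

\title{The number of subalgebras of a Boolean algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

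\begin{document}
\maketitle

\begin{abstract}
Let $\sub(A)$ be the number of subalgebras of an infinite Boolean algebra
$A$. We prove that ZFC does not decide whether $\sub(A)$ is always a power
of $2$. In fact, over a model of CH any $\kappa=\kappa^{\aleph_0}\ge\aleph_2$
can be forced to be a value of $\sub$, with
$2^{\aleph_0}<\kappa<2^{\aleph_1}$ (Conclusion~\ref{indep}). This comes from
Theorem~\ref{main}, which under $\diamondsuit$ determines exactly the values
of $\sub$ on algebras of cardinality $\aleph_1$. We then show that the demand
$\kappa=\kappa^{\aleph_0}$ is needed: $\sub(A)^{\aleph_0}=\sub(A)$ unless the
singular cardinal hypothesis fails badly below $\sub(A)$
(Theorem~\ref{zfc}). In particular, in ZFC no Boolean algebra has exactly
$\aleph_\omega$ subalgebras.
\end{abstract}
\bigskip
\centerline{*$\qquad$*$\qquad$*}
\bigskip

Why might one expect the number of subalgebras to be a power of $2$? For the
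familiar algebras there is a simple reason. Call $Y\subseteq A$
\emph{irredundant} if no member of $Y$ lies in the subalgebra generated by
the others.

\begin{example}\label{ex}
If $A$ has an irredundant subset of cardinality $\sigma$, then
$\sub(A)\ge 2^\sigma$. So $\sub(A)\ge2^{\aleph_0}$ for every infinite $A$,
and $\sub(A)=2^{|A|}$ if in addition $A$ is countable, free, or a
finite--cofinite algebra.
\end{example}

PROOF: Different subsets of an irredundant set generate different
subalgebras. A set of free generators is irredundant, and so is an infinite
set of pairwise disjoint nonzero elements. \done{ex}

Remarks: Monk conjectured that always $\sub(A)=2^{|A|}$. Rubin \cite{Ru}
refuted this under $\diamondsuit$, by an algebra of cardinality $\aleph_1$
with just $\aleph_1=2^{\aleph_0}$ subalgebras. Cummings and Shelah \cite{CS}
showed, using large cardinals, that the conjecture is consistent. Neither
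result decides whether $\sub(A)$ must be \emph{some} power of $2$. As far as
we know, this question goes back to Monk's lists (see \cite{Mo1},
\cite{Mo2} on the number of subalgebras), and we know of no earlier answer.
It is the counterpart of de Groot's question on the number of open sets of a
space, for which see \cite{HJ} and \cite[Ch.~4]{Ju}. In ZFC, Shelah proved
that the number of ideals is equal to its own $\aleph_0$-th power
\cite{Sh233}, and that $\sub(A)$ bounds the numbers of ideals, automorphisms
and endomorphisms \cite{Sh397}.

Our examples are inverse limits of the kind used by Fedorchuk \cite{Fe} to
get a hereditarily separable compact space with more than continuum many
points. Ivanov \cite{Iv} extended that method to all finite powers, and
splitting points along a tree appears in Koszmider \cite{Ko}. We need in
addition to prescribe the number of points, so we give the construction in
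full.

We write $\ult(A)$, $\id(A)$, $\en(A)$ for the numbers of ultrafilters,
ideals and endomorphisms of $A$.

\begin{theorem}\label{main} {\rm(}{\bf Main}{\rm)}
Assume $\diamondsuit$. For an infinite cardinal $\kappa$ the following are
equivalent:
\begin{enumerate}
\item[(a)] $\kappa=\sub(A)$ for some Boolean algebra $A$ of cardinality
$\aleph_1$;
\item[(b)] $\kappa^{\aleph_0}=\kappa$, and some tree has exactly $\kappa$
branches (see Definition~\ref{def});
\item[(c)] there is a Boolean algebra $A$ of cardinality $\aleph_1$ such that
\[\ult(A)=\id(A)=\en(A)=\sub(A)=\kappa\]
and all finite powers of its Stone space are hereditarily separable.
\end{enumerate}
\end{theorem}

\begin{definition}\label{def}
\begin{enumerate}
\item A \underbar{tree} is a set $T\subseteq 2^{<\omega_1}$ of cardinality
$\aleph_1$ which is closed under initial segments. Its set of
\underbar{branches} is
\[[T]=\{b\in 2^{\omega_1}: b\rest\alpha\in T\mbox{ for all }
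\alpha<\omega_1\}.\]
\item We identify $A$ with the algebra of clopen subsets of its Stone space.
A set \underbar{separates} $x,y$ if it contains exactly one of them.
\item For $c\in A$, $A\rest c$ is the algebra $\{a\in A:a\subseteq c\}$ with
unit $c$, and $\sub(c)=\sub(A\rest c)$.
\end{enumerate}
\end{definition}

We use the following published results.

\begin{fact}\label{fact}
Let $A$ be an infinite Boolean algebra.
\begin{enumerate}
\item {\rm(\cite{Sh233})} $\id(A)^{\aleph_0}=\id(A)$.
\item {\rm(see \cite{Mo2}, \cite[\S3]{Sh397})}
$|A|\le\ult(A)\le\id(A)\le\sub(A)$.
\item {\rm(\cite[3.3(3)]{Sh397})} If $a\in A$ and $0<a<1$, then
$\sub(A)=\max\{\sub(a),\sub(-a)\}$.
\item {\rm(\cite{Ha})} Suppose that $X$ is infinite, $\tau<|X|$ is a
cardinal, and $Z_i\subseteq X$, $|Z_i|<\tau$ for $i\in X$. Then there is
$Y\subseteq X$ of cardinality $|X|$ such that $j\notin Z_i$ for all distinct
$i,j\in Y$.
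\item {\rm(Hajnal and Juh\'asz, see \cite[Ch.~4]{Ju})} If $\lambda$ is a
singular strong limit cardinal, then every Hausdorff space with at least
$\lambda$ points has a discrete subspace of cardinality $\lambda$.
\end{enumerate}
\end{fact}

\begin{observ}\label{sep}
Let $B$ be a subalgebra of $A$ and $a\in A$. Then $a\in B$ iff any two points
$x\in a$, $y\notin a$ are separated by a member of $B$.
\end{observ}

PROOF: One direction is trivial. For the other, compactness of the complement
of $a$ gives for each $x\in a$ some $b_x\in B$ with $x\in b_x\subseteq a$.
Finitely many of the $b_x$ cover $a$. \done{sep}

\begin{pf}
{\bf (of Theorem~\ref{main}):}
\end{pf}
Clearly (c) implies (a). That (a) implies (b) is proved in \ref{last}, after
Theorem~\ref{zfc}. So assume (b), and let $T$ be a tree with $\kappa$
branches. We define first the points of the space and only later the topology.

Each node has countably many predecessors, so we can list $T$ without
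repetitions as $\langle t_\alpha:\alpha<\omega_1\rangle$, with every node
coming after its proper initial segments. For $\alpha\le\omega_1$ let
$T_\alpha=\{t_\xi:\xi<\alpha\}$ and
\[K_\alpha=\{x\in 2^{\le\omega_1}\setminus T_\alpha:
\mbox{ all proper initial segments of $x$ are in }T_\alpha\}.\]
Let $K=K_{\omega_1}$. For $x\in 2^{\le\omega_1}\setminus T_\alpha$ let
$p_\alpha(x)\in K_\alpha$ be the shortest initial segment of $x$ which is not
in $T_\alpha$. On tuples, $p_\alpha$ acts coordinatewise.

\begin{observ}\label{system}
\begin{enumerate}
\item For $\alpha\le\beta\le\omega_1$, $p_\alpha$ maps $K_\beta$ onto
$K_\alpha$, and these maps form an inverse system.
\item $K_0$ is a singleton. For $\alpha<\omega_1$ we have
$t_\alpha\in K_\alpha$ and
\[K_{\alpha+1}=(K_\alpha\setminus\{t_\alpha\})\cup
\{t_\alpha\conc0,\ t_\alpha\conc1\}.\]
\item For limit $\beta\le\omega_1$, the map
$x\mapsto\langle p_\alpha(x):\alpha<\beta\rangle$ is a bijection from
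$K_\beta$ onto the inverse limit of $\langle K_\alpha:\alpha<\beta\rangle$.
\item $|K|=\kappa$.
\end{enumerate}
\end{observ}

PROOF: (1) Clearly $p_\alpha(p_\beta(x))=p_\alpha(x)$. To find a preimage of
$y\in K_\alpha$, extend $y$ by zeros to length $\omega_1$ and apply
$p_\beta$.

(2) This is immediate from the choice of the list.

(3) A thread $\langle x_\alpha:\alpha<\beta\rangle$ is a chain under
extension; let $x$ be its union. A proper initial segment of $x$ is a proper
initial segment of some $x_\alpha$, so it is in $T_\beta$. For each
$\alpha<\beta$ we have $x\notin T_\alpha$, as $x_\alpha\notin T_\alpha$. So
$x\in K_\beta$ and $p_\alpha(x)=x_\alpha$. Any member of $K_\beta$ with these
projections extends $x$, and hence equals $x$.

(4) We have $[T]\subseteq K\subseteq[T]\cup2^{<\omega_1}$, and
$|2^{<\omega_1}|=\aleph_1\le\kappa$ by CH. \done{system}

For $\delta\le\alpha\le\omega_1$ and $u\in K_\delta$ let
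$[u]_\alpha=\{x\in K_\alpha:p_\delta(x)=u\}$, a nonempty set. For
$s\in K_\delta^n$ let $[s]_\alpha=\prod_{i<n}[s(i)]_\alpha$. Call a countable
set $S\subseteq K_\delta^n$ \emph{admissible} if each $s\in S$ has pairwise
distinct coordinates, and for each $i<n$ the map $s\mapsto s(i)$ is
one-to-one on $S$.

\begin{observ}\label{guess}
There are integers $n_\delta\ge1$ and admissible sets
$S_\delta\subseteq K_\delta^{n_\delta}$, for $\delta<\omega_1$, with the
following property. For every $n\ge1$ and every sequence
$\langle z_\xi:\xi<\omega_1\rangle$ in $K^n$, there are stationarily many
$\delta$ such that: if $\{p_\delta(z_\xi):\xi<\delta\}$ is admissible, then
$n_\delta=n$ and this set is $S_\delta$.
\end{observ}

PROOF: Code such a sequence by the set
\[D=\{(n,\xi,i,\alpha,\varepsilon):
t_\alpha\conc\varepsilon\mbox{ is an initial segment of }z_\xi(i)\}
\subseteq(\omega_1)^5.\]
For $x\in K$, the sequence $p_\delta(x)$ is the union of the initial segments
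of $x$ of the form $t_\alpha\conc\varepsilon$ with $\alpha<\delta$. So for
infinite $\delta$, the set $D\cap\delta^5$ determines $n$ and
$\{p_\delta(z_\xi):\xi<\delta\}$. Take a $\diamondsuit$-sequence for subsets
of $(\omega_1)^5$. If its $\delta$-th member determines in this way an
admissible set, let that set be $S_\delta$. Otherwise let $n_\delta=1$ and
$S_\delta=\emptyset$. \done{guess}

\begin{claim}\label{top}
There are compact zero-dimensional Hausdorff topologies on the sets
$K_\alpha$ $(\alpha\le\omega_1)$ such that:
\begin{enumerate}
\item[(a)] the projections are continuous, the topology at a limit stage is
the inverse limit topology, and $K_\alpha$ is metrizable for
$\alpha<\omega_1$;
\item[(b)] for $\delta<\omega_1$ and $\delta\le\alpha\le\omega_1$ we have
\begin{description}
\item[$(*)_{\delta,\alpha}$] if $w\in K_\alpha^{n_\delta}$ and $p_\delta(w)$
is an accumulation point of $S_\delta$, then every neighbourhood of $w$
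includes $[s]_\alpha$ for infinitely many $s\in S_\delta$.
\end{description}
\end{enumerate}
\end{claim}

PROOF: We use induction on $\alpha$. There is nothing to do for $\alpha=0$,
and $(*)_{\alpha,\alpha}$ is automatic, since then $[s]_\alpha=\{s\}$.
\medskip

\underbar{Case 1:} $\alpha$ is a limit ordinal.

Define the topology by \ref{system}(3). Let $\delta<\alpha$, and let $w$ be as
in $(*)_{\delta,\alpha}$. Any neighbourhood of $w$ includes $p_\beta^{-1}(W)$
for some $\beta\in[\delta,\alpha)$ and some neighbourhood $W$ of
$p_\beta(w)$. As $[s]_\alpha=p_\beta^{-1}([s]_\beta)$, it is enough to apply
$(*)_{\delta,\beta}$.
\medskip

\underbar{Case 2:} The step from $\alpha$ to $\alpha+1$.

Let $t=t_\alpha$. A \emph{task} is a triple $(\delta,W,e)$, where
$\delta\le\alpha$, $W\subseteq K_\alpha^{n_\delta}$ is clopen, $e$ is a
function from a nonempty subset of $n_\delta$ to $2$, and
\begin{description}
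\item[$\otimes$] for every neighbourhood $V$ of $t$ there are infinitely many
$s\in S_\delta$ such that $[s]_\alpha\subseteq W$ and
$[s(i)]_\alpha\subseteq V$ for all $i\in\dom e$.
\end{description}
There are only countably many tasks. We shall partition
$K_\alpha\setminus\{t\}$ into open sets $U_0,U_1$. If there are no tasks, let
$U_0=K_\alpha\setminus\{t\}$ and $U_1=\emptyset$. Otherwise list the tasks as
$\langle(\delta_k,W_k,e_k):k<\omega\rangle$, each appearing infinitely often,
and fix a neighbourhood base $\{O_k:k<\omega\}$ at $t$. Starting from
$V_0=K_\alpha$, choose by induction on $k$ a tuple $s_k\in S_{\delta_k}$ and
clopen sets $V_{k+1},R_k^0,R_k^1$ such that:
\begin{description}
\item[$(\alpha)$] $t\in V_{k+1}\subseteq V_k\cap O_k$;
\item[$(\beta)$] $V_k\setminus V_{k+1}$ is the disjoint union of $R_k^0$ and
$R_k^1$;
\item[$(\gamma)$] $[s_k]_\alpha\subseteq W_k$, and
$[s_k(i)]_\alpha\subseteq R_k^{e_k(i)}$ for $i\in\dom e_k$.
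\end{description}
[Why is this possible? By admissibility, only finitely many members of
$S_{\delta_k}$ have $p_{\delta_k}(t)$ as a coordinate. Apply $\otimes$ with
$V=V_k$, and choose $s_k$ outside this finite set. The sets
$[s_k(i)]_\alpha$, for $i\in\dom e_k$, are then compact subsets of
$V_k\setminus\{t\}$. They are pairwise disjoint, because $s_k$ has distinct
coordinates. So we can choose $V_{k+1}$ disjoint from them, and then divide
$V_k\setminus V_{k+1}$ as $e_k$ prescribes.]

Put $U_\varepsilon=\bigcup_{k<\omega}R_k^\varepsilon$ for $\varepsilon<2$.

In either case the sets $U_\varepsilon\cup\{t\}$ are closed in $K_\alpha$.
Topologize $U_\varepsilon\cup\{t\conc\varepsilon\}$ as a copy of
$U_\varepsilon\cup\{t\}$, and let $K_{\alpha+1}$ be the topological sum of
these two spaces. It is compact, metrizable and zero-dimensional, and
$p_\alpha$ is continuous on it.

Let $\delta\le\alpha$, and let $w$ be as in $(*)_{\delta,\alpha+1}$. Define a
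partial function $e$ by: $e(i)=\varepsilon$ iff $w(i)=t\conc\varepsilon$. Any
neighbourhood of $w$ includes a set
\[N=\{x\in K_{\alpha+1}^{n_\delta}: p_\alpha(x)\in W,\mbox{ and }
x(i)\in U_{e(i)}\mbox{ for }i\in\dom e\},\]
where $W$ is a clopen neighbourhood of $p_\alpha(w)$. If $e$ is empty,
$(*)_{\delta,\alpha}$ gives what we need. Otherwise apply
$(*)_{\delta,\alpha}$ to the neighbourhoods
$\{y\in W:y(i)\in V\mbox{ for }i\in\dom e\}$ of $p_\alpha(w)$, where $V$ is a
neighbourhood of $t$. This shows that $(\delta,W,e)$ is a task. For each of
the infinitely many $k$ at which it is listed, $(\gamma)$ gives
$[s_k]_{\alpha+1}\subseteq N$. These $s_k$ are distinct, since for
$i\in\dom e$ the nonempty sets $[s_k(i)]_\alpha$ lie in the pairwise disjoint
sets $V_k\setminus V_{k+1}$. \done{top}

\begin{claim}\label{hs}
Every finite power of $K$ is hereditarily separable.
\end{claim}

PROOF: If not, let $n\ge1$ be the least counterexample. From a nonseparable
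subspace of $K^n$ choose points $z_\eta$ $(\eta<\omega_1)$ with
\[z_\eta\notin\overline{\{z_\xi:\xi<\eta\}}.\leqno(**)\]
No uncountable set of these points is separable. The sets $\{x:x(i)=x(j)\}$
for $i\ne j$, and $\{x:x(i)=y\}$ for $y\in K$, are homeomorphic to $K^{n-1}$.
So each of them contains only countably many $z_\xi$. Passing to a
subsequence, we may assume that each $z_\xi$ has distinct coordinates and that
$\xi\mapsto z_\xi(i)$ is one-to-one for each $i<n$.

For $\alpha<\omega_1$ and clopen $W\subseteq K_\alpha^n$ let
$X_{\alpha,W}=\{\xi<\omega_1:p_\alpha(z_\xi)\in W\}$. For each $\alpha$ there
are countably many such $W$. Hence there is a club of limit ordinals $\delta$
such that:
\begin{description}
\item[(i)] $p_\delta$ is one-to-one on $\{z_\xi(i):\xi<\delta,\ i<n\}$;
\item[(ii)] for $\alpha<\delta$, each countable $X_{\alpha,W}$ is included in
$\delta$, and each uncountable $X_{\alpha,W}$ has infinitely many members
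below $\delta$.
\end{description}
By (i), for such $\delta$ the tuples $p_\delta(z_\xi)$, $\xi<\delta$, are
distinct and form an admissible set. By \ref{guess} we can choose $\delta$ in
the club so that this set is $S_\delta$.

A basic neighbourhood of $p_\delta(z_\delta)$ in $K_\delta^n$ has the form
$p_\alpha^{-1}(W)$ with $\alpha<\delta$ and $\delta\in X_{\alpha,W}$. By (ii)
it contains infinitely many members of $S_\delta$. So $p_\delta(z_\delta)$ is
an accumulation point of $S_\delta$. By $(*)_{\delta,\omega_1}$, every
neighbourhood of $z_\delta$ includes $[p_\delta(z_\xi)]_{\omega_1}$ for some
$\xi<\delta$, and so contains $z_\xi$. This contradicts $(**)$. \done{hs}

\begin{continuation}\label{count}
{\bf (of the proof that (b) implies (c))}
\end{continuation}
Let $A$ be the algebra of clopen subsets of $K$. By compactness, $A$ is the
union of the countable algebras
$\{p_\alpha^{-1}(V):V\subseteq K_\alpha\mbox{ clopen}\}$, $\alpha<\omega_1$.
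They increase strictly, because a point is split at every step. So
$|A|=\aleph_1$. By \ref{system}(4), $\ult(A)=\kappa$.

By \ref{hs}, each closed subset of $K^2$ is the closure of a countable set.
So $K^2$ has at most $\kappa^{\aleph_0}=\kappa$ closed subsets. By \ref{sep},
a subalgebra $B$ is determined by the closed set
\[\{(x,y)\in K^2:\mbox{no member of $B$ separates }x,y\}.\]
Hence $\sub(A)\le\kappa$, and \ref{fact}(2) gives $\id(A)=\sub(A)=\kappa$.
Finally, endomorphisms of $A$ correspond to continuous maps from $K$ to $K$.
These have closed graphs and include the constant maps, so $\en(A)=\kappa$.
\done{count}

To apply the theorem we need a suitable tree. The forcing below is a version
of Stewart's forcing for a Kurepa tree (see \cite{Je1}). The claim is
folklore, but the exact number of branches matters here, so we prove it.

\begin{claim}\label{force}
Assume CH and let $\kappa=\kappa^{\aleph_0}$ be infinite. There is a
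$\sigma$-closed $\aleph_2$-c.c.\ forcing notion of cardinality $\kappa^+$
which forces $\diamondsuit$, $2^{\aleph_1}>\kappa$, and the existence of a
tree with exactly $\kappa$ branches.
\end{claim}

PROOF: A condition in $Q$ is a function $f$ from a nonempty countable subset
of $\kappa$ to $2^{\alpha(f)}$, for some $\alpha(f)<\omega_1$. A condition
$g$ extends $f$ if $\dom f\subseteq\dom g$, $\alpha(f)\le\alpha(g)$, and
\[g(i)\rest\alpha(f)=f(i)\mbox{ for }i\in\dom f,\qquad
g(i)\rest\alpha(f)\in\ran f\mbox{ for }i\in\dom g.\]
Let $R$ be the product of $Q$ with the forcing which adds $\kappa^+$ Cohen
subsets of $\omega_1$ by countable conditions.

An $\omega$-sequence of stronger and stronger conditions has a bound, obtained
by taking unions in each coordinate. So $R$ is $\sigma$-closed. Given
$\aleph_2$ conditions, CH and the $\Delta$-system lemma yield two whose Cohen
parts are compatible, and whose $Q$-parts $f,g$ have the same range and agree
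on their common domain. Then $f\cup g$ extends both. So $R$ is
$\aleph_2$-c.c. Clearly $R$ forces $2^{\aleph_1}>\kappa$. It forces
$\diamondsuit$, since one of the Cohen subsets may be regarded as added last.

Let $G$ be generic, with $Q$-part $G_Q$. For $i<\kappa$ let
$b_i=\bigcup\{f(i):f\in G_Q,\ i\in\dom f\}$. We can add an index to a
condition by repeating a value, and we can lengthen the values of a condition
arbitrarily. So by density the $b_i$ are distinct members of $2^{\omega_1}$.
Let $T=\{b_i\rest\alpha:i<\kappa,\ \alpha<\omega_1\}$. For $f\in G_Q$ we have
\[T\cap 2^{\alpha(f)}=\ran f.\leqno(\dagger)\]
So the levels of $T$ are countable, and $T$ is a tree.

Suppose that $r_0\in R$ forces $\dot b$ to be a branch different from all the
$\dot b_i$. Given $r_n$, with $Q$-part $f_n$, choose an extension $r_{n+1}$
and an ordinal $\beta_n$ such that:
\begin{description}
\item[(i)] $\alpha(f_n)<\beta_n\le\alpha(f_{n+1})$;
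\item[(ii)] $r_{n+1}$ decides $\dot b\rest\beta_n$, and forces it to differ
from $\dot b_i\rest\beta_n$ for every $i\in\dom f_n$.
\end{description}
This is possible as $\dom f_n$ is countable and $R$ is $\sigma$-closed. Let
$r$, with $Q$-part $f$, be the bound obtained by taking unions. Then $r$
decides $\dot b\rest\alpha(f)$, and the value is not in $\ran f$. This
contradicts $(\dagger)$. So $[T]=\{b_i:i<\kappa\}$. \done{force}

\begin{conclusion}\label{indep} {\rm(}{\bf Main}{\rm)}
\begin{enumerate}
\item Assume CH and $\kappa=\kappa^{\aleph_0}\ge\aleph_2$. In some forcing
extension with the same cardinals and cofinalities there is a Boolean algebra
$A$ of cardinality $\aleph_1$ with
\[2^{\aleph_0}<\sub(A)=\kappa<2^{\aleph_1}.\]
\item If ZFC is consistent, it does not decide the statement ``$\sub(A)$ is a
power of $2$ for every infinite Boolean algebra $A$''.
\end{enumerate}
\end{conclusion}

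PROOF: (1) Force as in \ref{force}. No countable sequences of ordinals are
added, so CH and $\kappa^{\aleph_0}=\kappa$ remain true. Now use the
implication from (b) to (c) in Theorem~\ref{main}.

(2) By (1) with $\kappa=\aleph_2$, the statement can fail. We check that it
holds if GCH holds and there is no inaccessible cardinal. In that case
$|A|\le\sub(A)\le|A|^+$, and every infinite successor cardinal is a power of
$2$. So, by \ref{ex}, we need only consider singular $|A|$. By
\ref{fact}(2),(5) the Stone space then has a discrete subspace of cardinality
$|A|$. Hence it has $2^{|A|}$ open sets, and
$\sub(A)=\id(A)=2^{|A|}$. \done{indep}

We turn to the restriction $\kappa^{\aleph_0}=\kappa$. From now on we work in
ZFC.

\begin{theorem}\label{zfc}
Let $A$ be an infinite Boolean algebra, let $\kappa=\sub(A)$, and assume
$\kappa<\kappa^{\aleph_0}$. \underline{Then} there is a singular cardinal
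$\beta$ of uncountable cofinality $\gamma$ such that:
\begin{enumerate}
\item[(a)] $\nu^\gamma<\beta$ for all cardinals $\nu<\beta$;
\item[(b)] $\beta^{+\omega}\le\kappa<\beta^\gamma$;
\item[(c)] $A$ has an irredundant subset of cardinality $\gamma$.
\end{enumerate}
\end{theorem}

Hajnal and Juh\'asz \cite{HJ} proved a theorem of this shape for the number of
open sets, and our reduction to the locally small case follows theirs. But a
subalgebra, unlike an open set, is not determined by its traces on a fixed
open cover. The next claim deals with this. Its recursion is an analogue, for
pairs of points, of \v Sapirovski\u\i's construction of a discrete set from an
open cover (see \cite{Ju}).

\begin{claim}\label{local}
Let $A$ be infinite, let $P$ be a finite subset of its Stone space, and let
$\mu\ge\id(A)$. Assume $\sub(c)\le\mu$ for every $c\in A$ disjoint from $P$.
Let $\Theta$ be the set of infinite cardinals $\sigma$ such that:
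\begin{enumerate}
\item[(i)] $A$ has an irredundant subset of cardinality $\sigma$;
\item[(ii)] $2^\tau\le\mu$ for all cardinals $\tau<\sigma$.
\end{enumerate}
Then $\sub(A)\le\sum_{\sigma\in\Theta}\mu^\sigma$.
\end{claim}

PROOF: Note that $|A|\le\mu$ and $\aleph_0\in\Theta$. Fix a subalgebra $B$.
Let $J=\{c\in B:c\cap P=\emptyset\}$, and let $I$ be the ideal of $A$
generated by $J$. So every member of $I$ is included in a member of $J$. The
quotient $B/J$ is finite, so $B$ is generated by $J$ together with a finite
set $F$.

By induction on $i$ choose $c_i,a_i$, for as long as possible, such that:
\begin{description}
\item[$(\alpha)$] $c_i\in J$, $a_i\in A\setminus B$ and $a_i\subseteq c_i$;
\item[$(\beta)$] $a_i\cap c_j\in B$ for all $j<i$.
\end{description}
The $c_i$ are distinct, since $a_i\cap c_i\notin B$. So the process stops at
some ordinal $\rho$. We have
\[J=\{a\in I: a\cap c_j\in B\rest c_j\mbox{ for all }j<\rho\}.\leqno(*)_1\]
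[Why? The inclusion from left to right is clear. A member of the right side
is disjoint from $P$, so if it is not in $J$ then it is not in $B$. It could
then have served as $a_\rho$.]

By \ref{sep}, choose points $x_i\in a_i$, $y_i\notin a_i$ which no member of
$B$ separates. As $c_i\in B$, both points lie in $c_i$. Now
\[a_j\mbox{ separates }x_i,y_i\quad\mbox{iff}\quad j=i.\leqno(*)_2\]
[Why? If $j>i$, then $a_j\cap c_i\in B$ does not separate the two points, and
so neither does $a_j$. If $j<i$, then $c_j$ contains both points or neither.
If it contained both, $a_i\cap c_j\in B$ would separate them. So it contains
neither, and the same holds for its subset $a_j$.]

The clopen sets which do not separate a given pair of points form a
subalgebra. So by $(*)_2$ the $a_i$ form an irredundant set of cardinality
$|\rho|$. Next,
\[2^\tau\le\mu\quad\mbox{for every cardinal }\tau<|\rho|.\leqno(*)_3\]
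[Why? Suppose $\tau<|\rho|$ and $2^\tau>\mu$, so that $\tau$ and $\rho$ are
infinite. For $i<\rho$ let $Z_i=\{j<\rho:x_j\in c_i\}$. As $c_i\in B$, we have
also $y_j\in c_i$ for $j\in Z_i$. By $(*)_2$, the sets $a_j\cap c_i$ for
$j\in Z_i$ are distinct and form an irredundant subset of $A\rest c_i$. Hence
$2^{|Z_i|}\le\sub(c_i)\le\mu$, and so $|Z_i|<\tau$. By \ref{fact}(4) there is
$Y\subseteq\rho$ of cardinality $|\rho|$ such that, for $i,j\in Y$, we have
$x_j\in c_i$ iff $i=j$. Then different subsets of $\{c_i:i\in Y\}$ generate
different ideals. So $\id(A)\ge2^{|\rho|}>\mu$, a contradiction.]

Thus $\sigma=|\rho|+\aleph_0$ belongs to $\Theta$. By $(*)_1$, the subalgebra
$B$ is determined by $I$, $F$ and the set $\{(c_j,B\rest c_j):j<\rho\}$. There
are at most $\mu$ possibilities for $I$ and for $F$. There are also at most
$\mu$ pairs $(c,C)$ where $c\in A$ is disjoint from $P$ and $C$ is a
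subalgebra of $A\rest c$. So at most $\mu^\sigma$ subalgebras lead to a given
$\sigma$. \done{local}

\begin{pf}
{\bf (of Theorem~\ref{zfc}):}
\end{pf}
Let $\lambda$ be the least cardinal with $\lambda^{\aleph_0}>\kappa$, so
$\lambda\le\kappa$. By this choice,
\[\mbox{if }\chi=\chi^{\aleph_0}\le\kappa\mbox{ then }\chi<\lambda.
\leqno\oplus\]
In particular $2^{\aleph_0}<\lambda$, and $\nu^{\aleph_0}<\lambda$ for all
$\nu<\lambda$. As $\lambda^{\aleph_0}>\lambda$, it follows that
$\cf\lambda=\aleph_0$. By $\oplus$ and \ref{fact}(1),(2) we have
$\id(A)<\lambda$. Fix a strictly increasing sequence
$\langle\lambda_n:n<\omega\rangle$ of infinite cardinals with limit $\lambda$.
Let $P_n$ be the set of points $x$ of the Stone space such that
$\sub(c)>\lambda_n$ for every clopen $c$ containing $x$.
\medskip

\underbar{Case 1:} Every $P_n$ is infinite.

Choose distinct points $x_n\in P_n$. There are an infinite $u\subseteq\omega$
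and pairwise disjoint clopen sets $c_n$ with $x_n\in c_n$, for $n\in u$.
[Why? Split a clopen set containing infinitely many of the points into two
clopen parts, each containing at least one of them. Continue inside a part
which contains infinitely many, and use the other part as $c_n$ for some $x_n$
lying in it.]

Given subalgebras $B_n$ of $A\rest c_n$ for $n\in u$, consider the subalgebra
\[B=\{a\in A:a\cap c_n\in B_n\mbox{ for all }n\in u\}.\]
By disjointness, $c_n\in B$ and $B\rest c_n=B_n$ for each $n\in u$. Hence
$\kappa\ge\prod_{n\in u}\lambda_n=\lambda^{\aleph_0}$, a contradiction.
\medskip

\underbar{Case 2:} $P=P_n$ is finite for some $n$.

Let $\mu=\lambda_n+\id(A)$, so $\mu<\lambda$. If $d\subseteq c$ then
$\sub(d)\le\sub(c)$, because $A\rest d$ is a homomorphic image of $A\rest c$.
So by compactness, a clopen set $c$ disjoint from $P$ is a finite disjoint
union of clopen sets $d$ with $\sub(d)\le\lambda_n$. By \ref{fact}(3),
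$\sub(c)\le\mu$ (this is trivial when $A\rest c$ is finite). So Claim
\ref{local} applies; let $\Theta$ be as there.

For $\sigma\in\Theta$ we have $2^\sigma<\lambda$, by \ref{ex} and $\oplus$.
Moreover $2^\sigma\le\mu$ unless $\sigma$ is the largest member of $\Theta$.
As $\lambda$ is a limit cardinal, there is therefore a cardinal $\chi$ with
$\mu\le\chi<\lambda$ and $2^\sigma<\chi$ for all $\sigma\in\Theta$. In
particular $|\Theta|\le\chi$.

The set $\{\chi^\sigma:\sigma\in\Theta\}$ is finite. This is an observation of
Hajnal and Shelah (see \cite{Sh233}); we repeat the argument, as it also
produces $\beta$. Let $\beta_\sigma\le\chi$ be the least cardinal with
$(\beta_\sigma)^\sigma\ge\chi$. Then $\chi^\sigma=(\beta_\sigma)^\sigma$, and
by minimality $\nu^\sigma<\beta_\sigma$ for all $\nu<\beta_\sigma$. Also
$\sigma<2^\sigma<\beta_\sigma$. So by \cite[Theorem 5.20]{Je2},
\[\chi^\sigma=
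\begin{cases}
\beta_\sigma&\mbox{if }\cf\beta_\sigma>\sigma,\\
(\beta_\sigma)^{\cf\beta_\sigma}&\mbox{if }\cf\beta_\sigma\le\sigma.
\end{cases}\]
The function $\sigma\mapsto\beta_\sigma$ is nonincreasing, so it takes
finitely many values. Hence so does $\sigma\mapsto\chi^\sigma$.

By Claim~\ref{local} it follows that $\kappa\le\chi^\sigma$ for a single
$\sigma\in\Theta$. Put $\beta=\beta_\sigma$ and $\gamma=\cf\beta$. As
$\beta<\lambda\le\kappa\le\chi^\sigma$, we are in the second case of the
displayed formula. So $\gamma\le\sigma<\beta$ and $\kappa\le\beta^\gamma$.
Thus $\beta$ is singular, and (a) and (c) hold. Since
$\beta^{\aleph_0}<\lambda$, the cofinality $\gamma$ is uncountable. Since
$\beta^\gamma$ equals its own $\aleph_0$-th power and $\kappa$ does not,
$\kappa<\beta^\gamma$. Finally, $\lambda$ is a limit cardinal above $\beta$,
so $\beta^{+\omega}\le\lambda\le\kappa$. This proves (b). \done{zfc}

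Recall that the singular cardinal hypothesis (SCH) says that
$\beta^{\cf\beta}=\beta^+$ whenever $\beta$ is singular and
$2^{\cf\beta}<\beta$.

\begin{conclusion}\label{power}
For an infinite Boolean algebra $A$, each of the following implies
$\sub(A)^{\aleph_0}=\sub(A)$:
\begin{enumerate}
\item[(a)] SCH holds;
\item[(b)] $\sub(A)<(2^{\aleph_1})^{+(\omega_1+\omega)}$, which is the case
whenever $|A|\le\aleph_1$;
\item[(c)] $A$ has no uncountable irredundant subset.
\end{enumerate}
In particular $\sub(A)\ne\aleph_\omega$ for every Boolean algebra $A$.
\end{conclusion}

PROOF: Each clause contradicts the conclusion of Theorem~\ref{zfc}. For (b),
note that $\beta$ is a limit cardinal of uncountable cofinality above
$2^{\aleph_1}$, so $\beta\ge(2^{\aleph_1})^{+\omega_1}$. The last sentence
follows from (b) and K\"onig's theorem. \done{power}

\begin{continuation}\label{last}
{\bf (of the proof of Theorem~\ref{main}: (a) implies (b))}
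\end{continuation}
Let $\kappa=\sub(A)$, where $A$ has universe $\omega_1$. By \ref{power}(b),
$\kappa^{\aleph_0}=\kappa$. Let $T$ be the set of countable initial segments
of characteristic functions of subalgebras of $A$. By CH, $T$ is a tree. If a
subset of $A$ is not a subalgebra, then finitely many values of its
characteristic function witness this. So $[T]$ is exactly the set of
characteristic functions of subalgebras, and $|[T]|=\kappa$. \done{main}

\begin{concluding}\mbox{}
\rm
\begin{enumerate}
\item Assume GCH, and let $\kappa$ be an infinite cardinal. Then $\kappa$ is a
value of $\sub$ in some cofinality preserving extension satisfying SCH iff
$\cf\kappa>\aleph_0$. For $\kappa<\aleph_{\omega_1+\omega}$ the words
``satisfying SCH'' can be dropped.

[Why? Necessity is \ref{power}. For sufficiency use \ref{force} and
Theorem~\ref{main}. The extension satisfies SCH: countable powers are
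unchanged, $2^{\aleph_1}>\kappa$, and GCH holds above $\kappa$.]

\item For the space $K$ constructed above, every $K^n$ with $1\le n<\omega$
has exactly $\kappa$ closed subsets. So the commutative C$^*$-algebra $C(K)$
has exactly $\kappa$ C$^*$-subalgebras containing its unit, as these
correspond to the closed equivalence relations on $K$.

\item The algebra in \ref{indep}(1) cannot be superatomic. Indeed, if $A$ is
infinite and superatomic, and its irredundant subsets have cardinality at most
$\sigma$, then $\sub(A)\le2^\sigma$. So for superatomic $A$ of cardinality
$\aleph_1$, $\sub(A)$ is $2^{\aleph_0}$ or $2^{\aleph_1}$.

[Why? Let $\mu=2^\sigma$. Clopen sets isolating the points of an infinite
discrete subspace form an irredundant set, so discrete subspaces have
cardinality at most $\sigma$. The Stone space is scattered, so every closed
set is the closure of its isolated points. Hence $\ult(A)=|A|\le\mu$ and
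$\id(A)\le\mu^\sigma=\mu$. Let $P$ be the set of points all of whose clopen
neighbourhoods $c$ satisfy $\sub(c)>\mu$. By compactness and \ref{fact}(3),
$\sub(d)\le\mu$ for every clopen $d$ disjoint from $P$. If $P\ne\emptyset$,
some clopen $c$ meets $P$ in exactly one point. Claim~\ref{local}, applied to
$A\rest c$, then gives $\sub(c)\le\mu^\sigma=\mu$, a contradiction.]

\item We have not proved $\sub(A)^{\aleph_0}=\sub(A)$ for all infinite $A$ in
ZFC alone. We leave open whether the situation described in Theorem~\ref{zfc}
can actually occur.
\end{enumerate}
\end{concluding}

\begin{thebibliography}{Sh 397}

\bibitem[CS]{CS} J. Cummings and S. Shelah, A model in which every Boolean
algebra has many subalgebras, \emph{J. Symbolic Logic} 60 (1995), 992--1004.

\bibitem[Fe]{Fe} V. V. Fedorchuk, On the cardinality of hereditarily separable
compact Hausdorff spaces, \emph{Dokl. Akad. Nauk SSSR} 222 (1975), 302--305.

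\bibitem[Ha]{Ha} A. Hajnal, Proof of a conjecture of S. Ruziewicz,
\emph{Fund. Math.} 50 (1961), 123--128.

\bibitem[HJ]{HJ} A. Hajnal and I. Juh\'asz, On the number of open sets,
\emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 16 (1973), 99--102.

\bibitem[Iv]{Iv} A. V. Ivanov, On bicompacta all finite powers of which are
hereditarily separable, \emph{Dokl. Akad. Nauk SSSR} 243 (1978), 1109--1112.

\bibitem[Je 1]{Je1} T. Jech, Trees, \emph{J. Symbolic Logic} 36 (1971), 1--14.

\bibitem[Je 2]{Je2} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem[Ju]{Ju} I. Juh\'asz, \emph{Cardinal Functions in Topology -- Ten Years
Later}, Mathematical Centre Tracts 123, Amsterdam, 1980.

\bibitem[Ko]{Ko} P. Koszmider, Forcing minimal extensions of Boolean algebras,
\emph{Trans. Amer. Math. Soc.} 351 (1999), 3073--3117.

\bibitem[Mo 1]{Mo1} J. D. Monk, \emph{Cardinal Functions on Boolean Algebras},
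Birkh\"auser, 1990.

\bibitem[Mo 2]{Mo2} J. D. Monk, \emph{Cardinal Invariants on Boolean
Algebras}, Birkh\"auser, 1996.

\bibitem[Ru]{Ru} M. Rubin, A Boolean algebra with few subalgebras, interval
Boolean algebras and retractiveness, \emph{Trans. Amer. Math. Soc.} 278
(1983), 65--89.

\bibitem[Sh 233]{Sh233} S. Shelah, Remarks on the numbers of ideals of Boolean
algebra and open sets of a topology, in \emph{Around Classification Theory of
Models}, Lecture Notes in Math. 1182, Springer, 1986, 151--187.

\bibitem[Sh 397]{Sh397} S. Shelah, Factor = quotient, uncountable Boolean
algebras, number of endomorphism and width, \emph{Math. Japon.} 37 (1992),
385--400; arXiv:math/9201250.

\end{thebibliography}

\end{document}
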